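\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{ques}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\bF}{\overline{\mathbb{F}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}

\title{A note on the Goodwillie tower of $\Sigma^\infty\Omega^\infty$ at non-connective spectra}
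\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Goodwillie tower of $\Sigma^\infty_+\Omega^\infty X$ is classically known to converge when the spectrum $X$ is connected. We determine what it computes mod $p$ for every spectrum $X$: its homology is pro-isomorphic to that of the infinite loop spaces of the Adams tower of $X$, completed at the augmentation ideal. We also determine its integral domain of convergence among bounded below spectra. The tower converges strongly exactly when $\pi_0X=0$ and every negative homotopy group of $X$ has finite exponent.
\end{abstract}

\section{Introduction}

Goodwillie's calculus \cite{Goo03} approximates the functor $F(X)=\Sigma^\infty_+\Omega^\infty X$ on spectra by a tower
\[ F(X)\to\cdots\to P_nX\to P_{n-1}X\to\cdots\to P_0X=\Ss \]
whose $n$th layer is the extended power $(X^{\otimes n})_{h\Sigma_n}$. This is one of the basic examples of the theory, and a main tool for computing the homology of infinite loop spaces \cite{AK02,Kuh06,KM13}. We write $P_\infty X$ for its limit. The standard convergence theorem is the following.

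\begin{thm}[{\cite{Goo03,AK02}, see \cite[Section 6]{Kuh07}}]\label{classical}
If $\pi_iX=0$ for all $i\leq0$, then the fiber of $F(X)\to P_nX$ is $(n+1)$-connective. In particular $F(X)\simeq P_\infty X$.
\end{thm}

The tower is defined for all spectra, but connectivity estimates give no information outside this range. The functor $F$ ignores negative homotopy groups and the layers do not. For $X=\Ss^{-k}$ the $n$th layer has a cell in dimension $-nk$.

\begin{ques}
What does the tower compute when $X$ is not connected, and when is the answer $F(X)$?
\end{ques}

For connective $X$, Kuhn identified the tower with the Andr\'e--Quillen tower of the augmented ring spectrum $F(X)$ \cite{Kuh06}. Kuhn and McCarty \cite{KM13} studied its mod $2$ homology spectral sequence for arbitrary $X$. They found universal differentials, and worked the spectral sequence out for suspension spectra and for most generalized Eilenberg--Mac Lane spectra. We know of no general description of the abutment for non-connective $X$. Our main theorem gives one, at every prime and with no hypothesis on $X$. Throughout, $H_*$ is homology with coefficients in $\F_p$.

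\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $X$ be any spectrum and let $\{X_s\}$ be its mod $p$ Adams tower, so that $X^\wedge_{\F_p}=\varprojlim X_s$. For every $d\in\Z$ there is a natural isomorphism of pro-vector spaces
\[ \{H_d(P_nX)\}_n\;\cong\;\{H_d(\Omega^\infty X_n)/I^{n+1}\}_n, \]
and there is a natural equivalence $\varprojlim_n(P_nX)^\wedge_{\F_p}\simeq\varprojlim_s\hF(X_s)$.
\end{thm}

\begin{defn}
For a spectrum $Y$, the group $\pi_0Y$ acts on $\Omega^\infty Y$ by translation. We write $I$ for the augmentation ideal of its group ring, over $\Z$ or over $\F_p$ according to context. We write $\hF(Y)$ for the completion of $F(Y)$ at $p$ and along the augmentation $F(Y)\to\Ss$ (Construction \ref{completion}).
\end{defn}

If $X$ is bounded below, the left side of the last equivalence is $(P_\infty X)^\wedge_p$. If $\pi_0X$ and $\pi_{-1}X$ are also finitely generated, the right side is $\hF(X)$ (Corollary \ref{fg}). Thus the tower of a negative $p$-local sphere converges $p$-adically. Integrally we have the following.

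\begin{thm}[Theorem \ref{integral}]
Let $X$ be bounded below. The tower converges strongly to $F(X)$ if and only if $\pi_0X=0$ and $\pi_dX$ has finite exponent for every $d<0$. If the homotopy groups of $X$ are countable, this is also the exact condition for $F(X)\to P_\infty X$ to be an equivalence.
\end{thm}

The proofs rest on one observation. Since $\Sigma^\infty\Omega^\infty$ is a comonad, a nullhomotopy of the map from the $m$th reduced stage to the first produces a nullhomotopy of the map from the $nm$th reduced stage to the $n$th, for every $n$. For an $\F_p$-module concentrated in negative degrees, the Tate diagonal provides such a nullhomotopy with $m=p$. This lets us discard the negative homotopy groups of each stage of an Adams tower. What remains is connective, and there the tower is an adic completion.

\begin{rmk}
Several ingredients are borrowed. Kuhn and McCarty \cite{KM13} obtain their differentials from the Tate construction, and Lemma \ref{tate} is a spectrum-level form of the simplest of these. The comonad $\Sigma^\infty\Omega^\infty$ is central to the work of Arone and Ching \cite{AC11}. The comparison in Lemma \ref{connective} is of the kind made in \cite{AKa98,Eld13}, and Lemma \ref{dwyer} is a version of Dwyer's exotic convergence theorem for the Eilenberg--Moore spectral sequence \cite{Dwy75}. Related convergence theorems for cosimplicial spaces are due to Bousfield \cite{Bou87} and Shipley \cite{Shi96}. Haugseng and Miller \cite{HM16} use the Adams resolution of a connected spectrum to study the cohomology of its infinite loop space.
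\end{rmk}

\begin{rmk}
Kuhn showed, for connective spectra, that classes of high Adams filtration have Hurewicz images deep in the Goodwillie filtration \cite{Kuh18}. Corollary \ref{filtration} is a converse in degree zero: in any spectrum, a class in $\pi_0X$ of Adams filtration $s$ is detected in $H_0(P_nX)$ for $n=p^{2s+1}$. We do not claim that this $n$ is optimal.
\end{rmk}

Section \ref{review} collects what we need about towers and calculus. Section \ref{proofs} proves the theorems, and Section \ref{examples} gives examples, including some which show that the hypotheses are needed.

\section{Taylor towers and completions}\label{review}

We work in the $\infty$-category of spectra, write $\otimes$ for the smash product, and identify an abelian group with its Eilenberg--Mac Lane spectrum.

\begin{defn}
A map of towers $f_n\colon A_n\to B_n$ in an ordinary category is a \emph{pro-isomorphism} if for every $n$ there are $m\geq n$ and $g\colon B_m\to A_n$ such that $gf_m$ and $f_ng$ are the structure maps. For spectra we use this notion in the homotopy category. An object is regarded as a constant tower.
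\end{defn}

Every functor preserves pro-isomorphisms. In an abelian category, $f$ is a pro-isomorphism exactly when its kernel and cokernel are \emph{pro-zero}, meaning that each stage receives the zero map from a later one. Hence the five lemma applies. By the Milnor sequence, a map of towers of spectra which is a pro-isomorphism on each $\pi_d$ induces an equivalence of limits.

We will also use the following \emph{diagonal principle}, which is immediate from the description by kernels and cokernels. If a map of doubly indexed towers of abelian groups is a pro-isomorphism in one index for each fixed value of the other, then it is a pro-isomorphism of the diagonal towers.

\begin{rec}[{\cite{Goo92,Goo03,Kuh07}}]\label{calculus}
For a finite set $U$, let $X*U$ be the cofiber of the fold map $X^{\oplus U}\to X$. As $U$ ranges over the subsets of $[k]=\{0,\dots,k\}$, these form a strongly cocartesian cube. We have $X*\emptyset=X$, and $X*U\simeq(\Sigma X)^{\oplus(|U|-1)}$ otherwise. For a functor $G$ from spectra to spectra, put
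\[ T_kG(X)=\lim_{\emptyset\neq U\subseteq[k]}G(X*U). \]
\begin{enumerate}
\item The $T_kG$ form a tower under $G$. If $G$ is $n$-excisive, then $G\to T_kG$ is an equivalence for $k\geq n$.
\item The $n$-excisive functors are closed under limits, colimits and extensions. The smash product of an $m$-excisive and an $n$-excisive functor is $(m+n)$-excisive.
\item Let $\tF=\Sigma^\infty\Omega^\infty$, so that $F=\Ss\oplus\tF$ and $P_n=\Ss\oplus\tP_n$. The map $q_n\colon\tF\to\tP_n$ is initial among maps from $\tF$ to $n$-excisive functors.
\item For every spectrum $X$ and $n\geq1$, the fiber of $\tP_nX\to\tP_{n-1}X$ is naturally $(X^{\otimes n})_{h\Sigma_n}$. The counit $\epsilon\colon\tF\to\mathrm{id}$ identifies $\tP_1$ with the identity functor.
\end{enumerate}
We write $\epsilon_m\colon\tP_m\to\mathrm{id}$ for the projection to the first stage.
\end{rec}

\begin{defn}
Let $m\geq1$ be an integer. A spectrum is \emph{$m$-nilpotent} if it has a finite filtration with quotients $K_1,\dots,K_\ell$, where $K_i$ admits the structure of an $\F_{p_i}$-module and $p_1,\dots,p_\ell$ are primes with product $m$.
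\end{defn}

The homotopy groups of an $m$-nilpotent spectrum are killed by $m$. A spectrum with finitely many nonzero homotopy groups, all of finite exponent, is $m$-nilpotent for some $m$. If these groups are $p$-groups, $m$ can be taken to be a power of $p$.

\begin{lem}\label{truncate}
If $Z$ is $m$-nilpotent, then so is $\tau_{<0}Z$, by a filtration whose quotients have homotopy only in negative degrees.
\end{lem}

\begin{proof}
Let $K\to Z\to Z'$ be the cofiber sequence given by the first step of the filtration, and put $L=\fib(\tau_{<0}Z\to\tau_{<0}Z')$. The homotopy of $L$ lies in negative degrees. The map $K\to L$ is an isomorphism on $\pi_d$ for $d\leq-2$ and is onto for $d=-1$. As $K$ is a sum of shifts of $\F_{p_1}$, some summand of $K$ maps to $L$ by an equivalence. Now apply induction to $Z'$.
\end{proof}

\begin{defn}\label{resolving}
A tower $\{X_s\}_{s\geq1}$ under $X$ is a \emph{resolving tower} if
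\begin{enumerate}
\item[(a)] $H_*X\to\{H_*X_s\}$ is a pro-isomorphism of graded vector spaces, and
\item[(b)] for each $s$ there is an $a$ such that $\tau_{<0}X_s$ is $p^a$-nilpotent and $p^a\pi_0X_s=0$.
\end{enumerate}
\end{defn}

\begin{ex}\label{towers}
Let $\bF=\fib(\Ss\to\F_p)$. The \emph{Adams tower} of $X$ has stages $X_s=\cofib(\bF^{\otimes s}\otimes X\to X)$. The $s$th stage is $p^s$-nilpotent, with quotients $\F_p\otimes\bF^{\otimes i}\otimes X$ for $i<s$. The map $H_*X\to H_*X_s$ is injective, and the structure maps vanish on the cokernels. By Lemma \ref{truncate}, this is a resolving tower for every $X$.

If $X$ is bounded below, then $\{X/p^s\}$ is also a resolving tower. Condition (a) holds for the same reason, and (b) holds because $p^{2s}$ kills $\pi_*(X/p^s)$.
\end{ex}

We end this section with the connective case.

\begin{cons}\label{completion}
The spectrum $R=F(Y)$ is an augmented $\mathbb{E}_\infty$-ring. Let $J=\fib(R\to\Ss)$. Write $J^k$ for the $k$-fold tensor power of $J$ over $R$, and $R/J^k$ for the cofiber of $J^k\to R$. We define
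\[ \hF(Y)=\varprojlim_k\,(R/J^k)^\wedge_p. \]
This is the $p$-completion of the derived completion of $R$ along $R\to\Ss$, in the sense of \cite{Car08}.
\end{cons}

\begin{lem}\label{connective}
Let $Y$ be connective.
\begin{enumerate}
\item There is a natural map of towers $F(Y)/J^{n+1}\to P_nY$ under $F(Y)$ which is a pro-isomorphism on $\pi_d$ and on $H_d$ for every $d$. In particular $(P_\infty Y)^\wedge_p\simeq\hF(Y)$.
\item It induces an isomorphism $\Z[\pi_0Y]/I^{n+1}\cong\pi_0P_nY$.
\end{enumerate}
\end{lem}

\begin{proof}
As a functor from connective spectra to $\mathbb{E}_\infty$-rings, $F$ is left adjoint to $\mathrm{gl}_1$ \cite{ABGHR14}, so it preserves pushouts. The cube $U\mapsto F(Y*U)$, for $U\subseteq[k]$, is therefore the tensor product over $F(Y)$ of $k+1$ copies of the arrow $F(Y)\to\Ss$. Its total fiber is $J^{k+1}$, and so $T_kF(Y)\simeq F(Y)/J^{k+1}$ as towers.

For $U\neq\emptyset$ the spectrum $Y*U$ is $1$-connective. By Theorem \ref{classical}, the fiber of $T_kF(Y)\to T_kP_n(Y)$ is $(n+1-k)$-connective. For fixed $k$ this map is thus a pro-isomorphism in $n$ on $\pi_d$ and on $H_d$. The diagonal principle and the equivalence $P_n\simeq T_nP_n$ give (1).

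Since $\pi_0J=I$, we obtain a map $\Z[\pi_0Y]/I^{n+1}=\pi_0(F(Y)/J^{n+1})\to\pi_0P_nY$. The tower of cokernels is pro-zero by (1). Its structure maps are onto because the layers are connective. Hence it is zero, and our map is onto.

If $Y$ is a finite sum of copies of $\Ss$, the layers are rationally concentrated in degree $0$. The source is then free abelian, and source and target both have the rank of $\bigoplus_{i\leq n}\mathrm{Sym}^i(\pi_0Y)$. So the map is an isomorphism. These $Y$ generate the connective spectra under sifted colimits, which both sides preserve. This proves (2).
\end{proof}

The ideal $I^{n+1}$ annihilates the image of $H_*(\Omega^\infty Y)$ in $H_*(F(Y)/J^{n+1})$. Taking $Y=\tau_{\geq0}X$, we obtain for every spectrum $X$ a natural map of towers
\[ \kappa\colon H_d(\Omega^\infty X)/I^{n+1}\longrightarrow H_d(P_nX). \]

\section{The Taylor tower of a non-connective spectrum}\label{proofs}

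We first show that the tower is insensitive to a nilpotent negative part. The main theorem then follows by passing to the limit along a resolving tower.

\begin{cons}\label{comult}
By Recollection \ref{calculus}(4), the composite $\tP_n\tP_m$ is an iterated extension of the functors $X\mapsto((\tP_mX)^{\otimes r})_{h\Sigma_r}$ with $r\leq n$. It is therefore $nm$-excisive. Let $\Delta\colon\tF\to\tF\tF$ be the comultiplication of the comonad $\tF$. The composite of $\Delta$ with the map $\tF\tF\to\tP_n\tP_m$ given by $q_n$ and $q_m$ factors uniquely through a natural map
\[ \Delta_{n,m}\colon\tP_{nm}\longrightarrow\tP_n\tP_m. \]
The counit identity $\tF(\epsilon)\circ\Delta\simeq\mathrm{id}$ and the universal property of $q_{nm}$ show that
\begin{equation}\label{counit}
\tP_n(\epsilon_m)\circ\Delta_{n,m}\ \text{ is the structure map }\ \tP_{nm}\to\tP_n.
\end{equation}
\end{cons}

\begin{lem}\label{tate}
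Let $K$ be an $\F_p$-module with homotopy only in negative degrees. Then $\epsilon_p\colon\tP_pK\to K$ is null.
\end{lem}

\begin{proof}
The spectrum $K$ is a retract of a product of spectra $\Sigma^{-k}\F_p$ with $k\geq1$. By naturality of $\epsilon_p$, we may assume that $K=\Sigma^{-k}\F_p$.

The Tate diagonal $X\to(X^{\otimes p})^{tC_p}$ is a lax symmetric monoidal transformation \cite[Sections III.1 and III.3]{NS18}. Composing it with the boundary map of the norm sequence gives a natural map
\[ \partial\colon X\longrightarrow G(X):=\Sigma(X^{\otimes p})_{hC_p}. \]
The functor $G$ is reduced and $\Omega^\infty$ is corepresented by $\Ss$. By the Yoneda lemma, homotopy classes of natural maps $\tF\to G$ form the group $\pi_0G(\Ss)=0$. Since $G$ is $p$-excisive, every natural map $\tP_p\to G$ is null as well. In particular $\partial\circ\epsilon_p$ is null, and it suffices to show that $\partial\colon K\to G(K)$ has a retraction.

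For an $\F_p$-module $M$, let $N(M)$ be its $p$-fold tensor power over $\F_p$. Let
\[ \varphi\colon M\to(M^{\otimes p})^{tC_p}\to N(M)^{tC_p} \]
be the evident composite, which is again lax symmetric monoidal. Choose generators $x\in\pi_{-k}K$ and $y\in\pi_k\Sigma^k\F_p$ with $xy=1$. Then $\varphi(x)\varphi(y)=1$ in $\pi_0\F_p^{tC_p}=\F_p$, so $\varphi(x)\neq0$.

The module $N(K)$ is concentrated in degree $-kp<-k$, so $\pi_{-k}N(K)^{hC_p}=0$. Hence $\varphi(x)$ has nonzero boundary in $\pi_{-k}\Sigma N(K)_{hC_p}$. That is, the composite
\[ K\xrightarrow{\ \partial\ }G(K)\longrightarrow\Sigma N(K)_{hC_p} \]
is nonzero on $x$. Its target is an $\F_p$-module, so it has a map to $K$ which takes the image of $x$ back to $x$. The resulting self-map of $K$ is an equivalence.
\end{proof}

\begin{prop}\label{negative}
Suppose that $\tau_{<0}X$ is $m$-nilpotent, and let $i\colon Y=\tau_{\geq0}X\to X$ be the connective cover. Then $\epsilon_m\colon\tP_mX\to X$ lifts to a map $\lambda\colon\tP_mX\to Y$, and $\{P_nY\}\to\{P_nX\}$ is a pro-isomorphism of spectra.
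\end{prop}

\begin{proof}
Let $Z'\xrightarrow{j}Z\to Z''$ be a cofiber sequence such that $\epsilon_a$ is null on $Z''$ and $\epsilon_b$ is null on $Z'$. We claim that $\epsilon_{ab}$ is null on $Z$. By naturality, $\epsilon_a\colon\tP_aZ\to Z$ factors as $j\mu$ for some $\mu\colon\tP_aZ\to Z'$. Using \eqref{counit} and naturality of $\epsilon_b$, we find
\[ \epsilon_{ab}\simeq\epsilon_b\circ\tP_b(j)\circ\tP_b(\mu)\circ\Delta_{b,a}\simeq j\circ\epsilon_b\circ\tP_b(\mu)\circ\Delta_{b,a}\simeq0. \]
Together with Lemmas \ref{truncate} and \ref{tate}, this shows that $\epsilon_m$ is null on $\tau_{<0}X$. Hence $\epsilon_m\colon\tP_mX\to X$ factors as $i\lambda$.

Now put
\[ g=\tP_n(\lambda)\circ\Delta_{n,m}\colon\tP_{nm}X\longrightarrow\tP_nY. \]
By \eqref{counit}, $\tP_n(i)\circ g$ is the structure map for $X$. For the other composite, naturality of $\Delta_{n,m}$ gives
\[ g\circ\tP_{nm}(i)\simeq\tP_n\big(\lambda\circ\tP_m(i)\big)\circ\Delta_{n,m}. \]
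The two maps $\lambda\circ\tP_m(i)$ and $\epsilon_m$ from $\tP_mY$ to $Y$ agree after composition with $i$. Their source is connective, so they agree. By \eqref{counit} again, $g\circ\tP_{nm}(i)$ is the structure map for $Y$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a spectrum and let $\{X_s\}$ be a resolving tower, for example the Adams tower.
\begin{enumerate}
\item For every $d$, the maps of towers
\[ H_d(P_nX)\longrightarrow H_d(P_nX_n)\xleftarrow{\ \kappa\ }H_d(\Omega^\infty X_n)/I^{n+1} \]
are pro-isomorphisms.
\item There is an equivalence $\varprojlim_n(P_nX)^\wedge_{\F_p}\simeq\varprojlim_s\hF(X_s)$, natural in $X$ and its tower. If $X$ is bounded below, the left side is $(P_\infty X)^\wedge_p$.
\end{enumerate}
\end{thm}

\begin{proof}
The homotopy category of $\F_p$-modules is the category of graded vector spaces, and $\F_p\otimes(X^{\otimes r})_{h\Sigma_r}$ is a functor of the $\F_p$-module $\F_p\otimes X$. By condition (a) of Definition \ref{resolving}, the map $X\to\{X_s\}$ therefore induces a pro-isomorphism on the homology of each layer. By the five lemma, for each fixed $n$ the map
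\begin{equation}\label{fixedn}
H_*(P_nX)\longrightarrow\{H_*(P_nX_s)\}_s
\end{equation}
is a pro-isomorphism of graded vector spaces. The diagonal principle now deals with the first map in (1).

Fix $s$ and put $Y_s=\tau_{\geq0}X_s$. By condition (b) and Proposition \ref{negative}, the map
\begin{equation}\label{fixeds}
\{P_nY_s\}_n\longrightarrow\{P_nX_s\}_n
\end{equation}
is a pro-isomorphism of spectra. By Lemma \ref{dwyer} below, $\kappa$ is a pro-isomorphism for $Y_s$. Hence it is one for $X_s$, and the diagonal principle deals with the second map in (1).

For (2), recall that each stage of the Adams tower of a spectrum $W$ is an iterated extension of spectra with homotopy groups $H_*(\bF^{\otimes i})\otimes H_*W$. So \eqref{fixedn} shows that each Adams stage of $P_nX$ is the limit over $s$ of the corresponding stages of $P_nX_s$. It follows that $(P_nX)^\wedge_{\F_p}\simeq\varprojlim_s(P_nX_s)^\wedge_{\F_p}$. On bounded below spectra, $\F_p$-nilpotent completion is $p$-completion \cite{Bou79}. Using \eqref{fixeds} and Lemma \ref{connective}, we obtain
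\[ \varprojlim_n(P_nX)^\wedge_{\F_p}\simeq\varprojlim_s\varprojlim_n(P_nX_s)^\wedge_{\F_p}\simeq\varprojlim_s\varprojlim_n(P_nY_s)^\wedge_p\simeq\varprojlim_s\hF(X_s). \]
If $X$ is bounded below then so is each $P_nX$, which gives the last statement.
\end{proof}

In particular, $\{H_d(P_nX)\}$ is pro-zero for every spectrum $X$ and every $d<0$. Under mild hypotheses the resolving tower can be removed from the answer.

\begin{cor}\label{fg}
Let $X$ be bounded below. Suppose that the $p$-power torsion of $\pi_{-1}X$ has finite exponent, and that $\pi_0X$ is finitely generated or is killed by a power of $p$. Then $\kappa$ is a pro-isomorphism for $X$, and $(P_\infty X)^\wedge_p\simeq\hF(X)$. If $\pi_0X$ is a finite $p$-group, then $F(X)\to P_\infty X$ is a $p$-adic equivalence.
\end{cor}

\begin{proof}
Let $Y=\tau_{\geq0}X$. The map $\Omega^\infty(Y/p^s)\to\Omega^\infty(X/p^s)$ is the inclusion of a subgroup of components, with quotient $(\pi_{-1}X)[p^s]$. The structure maps of these quotients are multiplication by $p$, so they form a pro-zero tower. Thus $\{\Omega^\infty(Y/p^s)\}\to\{\Omega^\infty(X/p^s)\}$ is a pro-isomorphism of infinite loop spaces.

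Apply Theorem \ref{main} to the resolving towers $\{Y/p^s\}$ and $\{X/p^s\}$. It shows that $\{P_nY\}\to\{P_nX\}$ is a pro-isomorphism on each $H_d$ and a $p$-adic equivalence on limits. We may therefore replace $X$ by $Y$, and the first two claims are Lemmas \ref{dwyer} and \ref{connective}.

If $\pi_0Y$ is a finite $p$-group, then $I\subseteq\F_p[\pi_0Y]$ is nilpotent. The spectra $W_n=\fib(F(Y)\to P_nY)$ then have pro-zero homology in each degree. They are uniformly bounded below, and each Postnikov section of $\Ss/p$ is a finite extension of shifts of $\F_p$. So each $\{\pi_d(W_n/p)\}$ is pro-zero, and $\varprojlim W_n/p=0$.
\end{proof}

We say that the tower \emph{converges strongly} at $X$ if $\pi_dF(X)\to\{\pi_dP_nX\}$ is a pro-isomorphism for every $d$.

\begin{thm}\label{integral}
For a spectrum $X$, consider the following conditions.
\begin{enumerate}
\item The map $F(X)\to P_\infty X$ is an equivalence.
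\item The tower converges strongly at $X$.
\item $\pi_0X=0$, and $\pi_dX$ has finite exponent for every $d<0$.
\end{enumerate}
Condition (2) implies (1) and (3). If $X$ is bounded below, (3) implies (2). If the homotopy groups of $X$ are countable, (1) implies (2).
\end{thm}

\begin{proof}
That (2) implies (1) follows from the Milnor sequence.

Assume (2) and let $d<0$. The layers $((\Ss^d)^{\otimes r})_{h\Sigma_r}$ with $r\geq2$ are rationally trivial if $d$ is odd, and rationally concentrated in even degrees if $d$ is even. In both cases $\pi_{d-1}$ of the fiber of $\epsilon_m\colon\tP_m\Ss^d\to\Ss^d$ is torsion. So some positive multiple $N_m$ of the identity of $\Ss^d$ lifts to $\tP_m\Ss^d$. By naturality, the image of $\pi_d\tP_mX\to\pi_dX$ contains $N_m\pi_dX$. Since $\pi_dF(X)=0$, this image vanishes for large $m$. Hence $\pi_dX$ has finite exponent.

Next, the kernels of $\Z[\pi_0X]\to\pi_0P_nX$ form a decreasing chain which is pro-zero, so they eventually vanish. The $n$th kernel contains $I^{n+1}$, so $I$ is nilpotent. If $a\in\pi_0X$ were nonzero, a character $\pi_0X\to\mathbb{C}^\times$ which is nontrivial on $a$ would show that $[a]-1$ is not nilpotent. This proves (3).

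Assume (3), with $X$ bounded below. Then $\tau_{<0}X$ is $m$-nilpotent for some $m$, and $\tau_{\geq0}X$ is $1$-connective. Proposition \ref{negative} and Theorem \ref{classical} give (2).

Finally assume (1), with $\pi_*X$ countable. The spectra $W_n=\fib(F(X)\to P_nX)$ have countable homotopy groups, and both $\varprojlim$ and $\varprojlim^1$ vanish on $\{\pi_dW_n\}$. A tower of countable abelian groups with vanishing $\varprojlim^1$ is Mittag-Leffler \cite{Gra66}. A Mittag-Leffler tower with vanishing limit is pro-zero. This gives (2).
\end{proof}

A class $\alpha\in\pi_0X$ is a pointed map $S^0\to\Omega^\infty X$. Let $\langle\alpha\rangle\in\pi_0\tF X$ be its stabilization, so that $\epsilon\langle\alpha\rangle=\alpha$ and $\Delta\langle\alpha\rangle=\langle\langle\alpha\rangle\rangle$. Write $h_n(\alpha)$ for the image of $\langle\alpha\rangle$ in $H_0(\tP_nX)$.

\begin{cor}\label{filtration}
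Let $X$ be any spectrum and let $\alpha\in\pi_0X$. If $\alpha$ has Adams filtration at least $n$, then $h_n(\alpha)=0$. If $\alpha$ has Adams filtration $s<\infty$, then $h_n(\alpha)\neq0$ for $n=p^{2s+1}$.
\end{cor}

\begin{proof}
A map which is zero on homology is zero on the homology of every layer. A composite of $n$ such maps is therefore zero on $H_*\tP_n$, which proves the first claim.

For the second, $\alpha$ has nonzero image in the Adams stage $X_{s+1}$. By naturality we may assume that $X$ is $m$-nilpotent for $m=p^{s+1}$ and that $\alpha\neq0$. As $m$ kills $\pi_0X$, there is a map $\chi\colon\tau_{\geq0}X\to\Z/m$ with $a=\chi(\alpha)\neq0$. Lemma \ref{truncate} and Proposition \ref{negative} provide $\lambda\colon\tP_mX\to\tau_{\geq0}X$. Put $r=p^s$. The map
\[ \tP_r(\chi\lambda)\circ\Delta_{r,m}\colon\tP_{rm}X\longrightarrow\tP_r(\Z/m) \]
takes $h_{rm}(\alpha)$ to $h_r(a)$. By Lemma \ref{connective}(2), $H_0(P_r(\Z/m))=\F_p[t]/t^{r+1}$, and $h_r(a)$ is $(1+t)^a-1$. The lowest term of this polynomial has degree equal to the largest power of $p$ dividing $a$, which is at most $r$. So $h_r(a)\neq0$.
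\end{proof}

It remains to compute the homology of the tower of a connective spectrum.

\begin{lem}\label{dwyer}
Let $Y$ be connective, and suppose that $\pi_0Y$ is finitely generated or is killed by a power of $p$. Then $\kappa$ is a pro-isomorphism for $Y$.
\end{lem}

\begin{proof}
We base change Construction \ref{completion} to $\F_p$. Thus $R=\F_p\otimes F(Y)$ and $J=\fib(R\to\F_p)$, and we put $\Lambda=\pi_0R=\F_p[\pi_0Y]$. For a connective $R$-module $M$, write $M_k=M\otimes_RR/J^k$. Call $M$ \emph{good} if
\[ \{\pi_dM/I^k\}_k\longrightarrow\{\pi_dM_k\}_k \]
is a pro-isomorphism for every $d$. By Lemma \ref{connective}(1), we must show that $R$ is good.

If an $R$-module $N$ is restricted from $\F_p$, then $N\to N\otimes_R\F_p$ has a retraction, so $N\otimes_RJ\to N$ is null. Hence the structure maps of $\{N\otimes_RJ^k\}$ are null. Taking extensions, we see that for fixed $r$ the map
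\begin{equation}\label{first}
\pi_d(\Lambda/I^r)\longrightarrow\{\pi_d(\Lambda/I^r)_k\}_k
\end{equation}
is a pro-isomorphism.

Next, $I^r\otimes_R\F_p\simeq I^r\otimes_\Lambda(\Lambda\otimes_R\F_p)$, and $I$ annihilates the homotopy groups of $\Lambda\otimes_R\F_p$. This gives a first quadrant spectral sequence
\[ \Tor^\Lambda_i(I^r,\F_p)\otimes_{\F_p}\pi_j(\Lambda\otimes_R\F_p)\Longrightarrow\pi_{i+j}(I^r\otimes_R\F_p). \]
By Lemma \ref{tor} below, $\{\pi_d(I^r\otimes_R\F_p)\}_r$ is pro-zero for each $d$. The module $R/J^k$ is an iterated extension of the modules $J^i\otimes_R\F_p$ with $i<k$, and these are sums of non-negative shifts of $\F_p$. So $\{\pi_d(I^r)_k\}_r$ is pro-zero, and for fixed $k$ the map
\begin{equation}\label{second}
\pi_d\Lambda_k\longrightarrow\{\pi_d(\Lambda/I^r)_k\}_r
\end{equation}
is a pro-isomorphism.

By the diagonal principle, \eqref{first} and \eqref{second} identify $\{\pi_d\Lambda_k\}$ with $\{\pi_d(\Lambda/I^k)\}$ as pro-objects under $\pi_d\Lambda$. Hence $\Lambda$ is good. Tensoring with a vector space preserves pro-isomorphisms, so every non-negative shift of a free $\Lambda$-module is good.

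Each $\pi_jR=H_j(\Omega^\infty Y)$ is a free $\Lambda$-module, because $\pi_0Y$ permutes the components freely. By the five lemma, each $\tau_{\leq j}R$ is good. Finally, replacing $R$ by $\tau_{\leq d}R$ changes neither $\pi_dR$ nor $\pi_dR_k$.
\end{proof}

\begin{lem}\label{tor}
Let $A$ be an abelian group which is finitely generated or is killed by $p^a$, and let $\Lambda=\F_p[A]$. Then $\{\Tor_i^\Lambda(I^r,\F_p)\}_r$ is pro-zero for every $i$.
\end{lem}

\begin{proof}
For $i=0$ the tower is $\{I^r/I^{r+1}\}$, whose structure maps vanish. Let $i>0$.

If $A$ is finitely generated, choose a resolution $C$ of $\F_p$ by finitely generated free $\Lambda$-modules, with boundaries $B_i\subseteq C_i$. The group in question is $(I^rC_i\cap B_i)/I^rB_i$. By the Artin--Rees lemma there is a $c$ with $I^{r+c}C_i\cap B_i\subseteq I^rB_i$ for all $r$.

If $p^aA=0$, then $A$ is a direct sum of cyclic groups. So $\Lambda$ is a tensor product of algebras $\F_p[t]/t^q$ with $q\leq p^a$. Give each generator $t$ weight $1$, so that $I^r$ is the part of weight at least $r$. The periodic resolutions of the factors show that $\Tor_j^\Lambda(\F_p,\F_p)$ lies in weights at most $jp^a$. Therefore
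\[ \Tor_i^\Lambda(I^r,\F_p)\cong\Tor_{i+1}^\Lambda(\Lambda/I^r,\F_p) \]
lies in weights $w$ with $r\leq w<r+(i+1)p^a$. The structure maps preserve weight, so any composite of $(i+1)p^a$ of them is zero.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}
Let $k\geq1$. The tower does not converge at $\Ss^{-k}$, but for every prime $p$
\[ (P_\infty\Ss^{-k})^\wedge_p\simeq\big(\Sigma^\infty_+\Omega^{\infty+k}\Ss_{(p)}\big)^\wedge_p. \]
In particular this limit is connective.
\end{ex}

\begin{proof}[Details]
Since $\pi_{-k}\Ss^{-k}=\Z$, the first claim follows from Theorem \ref{integral}. The map $\Ss^{-k}\to\Ss^{-k}_{(p)}$ induces a $p$-adic equivalence on every layer. By Serre's finiteness theorem, the last part of Corollary \ref{fg} applies to $\Ss^{-k}_{(p)}$.
\end{proof}

\begin{ex}
At a finite spectrum $X$, the tower converges if and only if $\pi_0X=0$ and $X$ has no rational homology in negative degrees. For instance, it converges at $\Sigma^{-1}\Ss/p$ when $p$ is odd.
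\end{ex}

\begin{ex}
The hypothesis on $\pi_{-1}X$ in Corollary \ref{fg} cannot be dropped. For $X=\Sigma^{-1}\Z/p^\infty$ the space $\Omega^\infty X$ is contractible, but $\varprojlim H_0(P_nX)\cong\F_p[[t]]$.
\end{ex}

\begin{proof}[Details]
Here $X/p^s\simeq\Z/p^s$, with the reduction maps as structure maps. Apply Theorem \ref{main} to this resolving tower.
\end{proof}

\begin{ex}
For spectra which are not bounded below, convergence is not determined by the homotopy groups. Let $B$ be the Brown--Comenetz dual of $\Ss/p$, with $p$ odd, and let $X=\Sigma^{-1}B$. Let $K$ be the generalized Eilenberg--Mac Lane spectrum with the same homotopy groups. The tower converges strongly at $K$ and does not converge at $X$. Theorem \ref{main} applies to both, but we do not have a criterion for integral convergence which covers all unbounded spectra.
\end{ex}

\begin{proof}[Details]
The homotopy groups of $X$ are finite $\F_p$-vector spaces in negative degrees. So $F(X)=F(K)=\Ss$, and Proposition \ref{negative} applies to $K$ with $m=p$. On the other hand, the Brown--Comenetz dual of the sphere has trivial smash square \cite[Section 7]{HP99}, and hence $X\otimes X=0$. All layers beyond the first therefore vanish, and $P_\infty X\simeq\Ss\oplus X$.
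\end{proof}

\end{document}
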